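\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Thm}{Theorem}
\newtheorem{cor}[Thm]{Corollary}
\newtheorem{prop}[Thm]{Proposition}
\newtheorem{lm}[Thm]{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\h}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}

\title[Rademacher symbols and Galois Belyi curves]{A rationality criterion for Rademacher symbols and the Manin--Drinfeld property of Galois Belyi curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

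\begin{abstract}
The Rademacher symbol at a cusp of a Fuchsian group is shown to be rational-valued exactly when the orbifold canonical divisor is, up to torsion, a multiple of that cusp. This sharpens a theorem of Burrin. We determine the signatures for which groups with rational symbols are dense in Teichm\"uller space, and we decide rationality for large families of normal subgroups of triangle groups. In particular, the $N$-th Heisenberg curve has the Manin--Drinfeld property if and only if $N\leq4$, which answers a question of Murty and Ramakrishnan.
\end{abstract}

\maketitle

\section{{\bf Introduction}}

Let $\G<\PSL_2(\R)$ be a noncocompact Fuchsian group of finite covolume $V$, and let $X$ be the compactification of $\G\backslash\h$. The differences of cusps generate a subgroup $C(\G)$ of the Jacobian $J(X)$. We say that $\G$ has the \emph{Manin--Drinfeld property} if $C(\G)$ is finite, as it is for congruence groups \cite{Man,Dri}. To each cusp $\fa$ is attached a Rademacher symbol $\Psi_\fa:\G\to\R$. Burrin \cite[Theorem 1]{Bur} proved that the combinations $\sum m_i\Psi_{\fa_i}$ with $\sum m_i=0$ give the periods of canonical differentials of the third kind, and deduced that $\G$ has the Manin--Drinfeld property if all its symbols are rational. Other analytic criteria for this property appear in \cite{Sch,MR,BM1}. Our first result interprets a single symbol and gives an equivalence.

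For divisors with rational coefficients, write $D\sim D'$ if a nonzero multiple of $D-D'$ is principal. If $D$ has degree zero, let $\omega_D$ be the unique differential with at most simple poles, residue divisor $D$ and purely imaginary periods. Suppose that $X$ has genus $g$, cusps $\fa_1,\dots,\fa_h$ and elliptic points $x_1,\dots,x_r$ of orders $e_1,\dots,e_r$. Fix a nonzero meromorphic differential $\eta$ on $X$ and put
$$
K_\G=\operatorname{div}\eta+\sum_{i=1}^h(\fa_i)+\sum_{j=1}^r\Big(1-\frac1{e_j}\Big)(x_j),\qquad \kappa=\deg K_\G=\frac V{2\pi}.
$$

\begin{Thm}\label{thm:1}
Let $\fa$ be a cusp of $\G$ and let $D_\fa=\kappa(\fa)-K_\G$. For every hyperbolic $\g\in\G$,
$$
\int_\g\omega_{D_\fa}\equiv2\pi i\,\kappa\,\Psi_\fa(\g)\pmod{2\pi i\Z},
$$
and $\Psi_\fa$ is rational-valued if and only if $D_\fa\sim0$. Thus all Rademacher symbols on $\G$ are rational if and only if $C(\G)$ is finite and $K_\G\sim\kappa(\fa_1)$. The last condition follows from the finiteness of $C(\G)$ when $\G$ has finite index in a group of genus $0$, such as $\PSL_2(\Z)$.
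\end{Thm}

Rationality is proved in \cite[Theorem 2]{Bur} for groups of genus $0$, Helling groups and congruence groups. Combining Theorem~\ref{thm:1} with work of Gao \cite{Gao} and Gao--Habegger \cite{GH}, we find how common it is in each signature.

\begin{Thm}\label{thm:2}
Consider the Teichm\"uller space of signature $(g;e_1,\dots,e_r;h)$, with $h\geq1$. Let $\mathcal D$ be the set of groups with the Manin--Drinfeld property, and $\mathcal R\subset\mathcal D$ the set of groups all of whose Rademacher symbols are rational. If $g\leq1$, then $\mathcal R$ is dense. If $g\geq2$, then
\begin{enumerate}
\item $\mathcal D$ is dense if and only if $(h-4)(g-1)\leq1$;
\item $\mathcal R$ is dense if and only if $(h-4)(g-1)\leq1$ and $(h-3)(g-1)\leq r$.
\end{enumerate}
When one of these sets is not dense, it lies over a proper Zariski closed subset of $\mathcal M_{g,h+r}$.
\end{Thm}

For torsion-free groups of genus $g\geq2$ with four cusps, $\mathcal D$ is therefore dense while $\mathcal R$ is nowhere dense. So the converse of Burrin's implication fails in general.

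Our main application concerns the question raised at the end of \cite{Bur}: when does rationality pass to a normal subgroup, and in particular to a normal subgroup of a triangle group? These subgroups uniformize Galois Belyi curves. Rohrlich \cite{Roh} proved the Manin--Drinfeld property for the Fermat curves, which come from abelian quotients of $\G(2)$. Murty and Ramakrishnan \cite{MR} asked about the next case, the Heisenberg curves. Banerjee and Merel \cite{BM2} showed that the property holds in level $3$ and fails in level $5$, and left the general case open. Tiwari \cite{Tiw} has recently found nontorsion cusps on a curve of genus $5$ attached to the $(2,5,\infty)$ triangle group.

\begin{Thm}\label{thm:3}
Let $\Lambda$ be a triangle group with a cusp $\fa$, and let $\G<\Lambda$ be a normal subgroup of finite index. Let $G$ be the permutation group induced by $\Lambda$ on the cusps of $\G$ above $\fa$, and let $\Psi_\fa$ be the symbol on $\G$. If $G$ is abelian, then $\Psi_\fa$ is rational. Suppose that $G$ is not abelian.
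\begin{enumerate}
\item If $G$ is nilpotent and $\Psi_\fa$ is rational, then $G$ is a $2$-group or a $3$-group, and its order is bounded in terms of its nilpotency class.
\item If $G$ is nilpotent of class two, then $\Psi_\fa$ is rational if and only if $G$ has exponent $3$, $4$ or $8$.
\item If $|G|$ is prime to $6$ and $[G,G]$ is nilpotent, then $\Psi_\fa$ is not rational.
\end{enumerate}
Whenever $\Psi_\fa$ is not rational, $C(\G)$ is infinite.
\end{Thm}

Part (3) covers all nilpotent, supersolvable and metabelian groups of order prime to $6$.

The $N$-th Heisenberg curve corresponds to the kernel of the map that sends the two standard parabolic generators of $\G(2)$ to the two standard generators of the group of unipotent upper triangular $3\times3$ matrices over $\Z/N\Z$.

\begin{cor}\label{cor}
The $N$-th Heisenberg curve has the Manin--Drinfeld property if and only if $N\leq4$.
\end{cor}

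For even $N$, one also considers the quotient of this curve by the central involution, which is unramified over the Fermat curve \cite[\S\S2--3]{BM2}. It has the property exactly for $N=2,4,8$.

We detect nontorsion points by $p$-adic abelian integrals, an idea due to Coleman \cite{Col1}, who also studied torsion points on abelian covers of the thrice-punctured line \cite{Col2}. In our situation, two cusps lie in one $p$-adic disc for a suitable prime $p$ dividing $|G|$, and the integral between them is a series whose first term dominates; see Proposition~\ref{prop:disc}.

\section{{\bf Rademacher symbols and a form of weight two}}

We recall the definitions from \cite[\S2]{Bur}. Conjugate $\G$ so that $\fa=\infty$ has width $1$, and choose a scaling matrix $\sigma_\fb$ for each cusp $\fb$, with $\sigma_\fa=I$. Goldstein's form \cite{Gol} of the Kronecker limit formula for the Eisenstein series $E_\fa(z,s)$ reads
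\begin{equation}\label{KLF}
\lim_{s\to1}\Big(E_\fa(\sigma_\fb z,s)-\frac{V^{-1}}{s-1}\Big)=\text{const}-V^{-1}\log y-\re f_{\fa\fb}(z),
\end{equation}
where $f_{\fa\fb}(z)-\delta_{\fa\fb}\,iz$ is a power series in $q=e^{2\pi iz}$ without constant term. Write $f=f_{\fa\fa}$. For $\g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\G$, the real numbers $\Phi_\fa(\g)$ and $\Psi_\fa(\g)$ are defined by
\begin{align*}
f(\g z)-f(z)&=i\Phi_\fa(\g)+V^{-1}\sign(c)^2\log\big(-(cz+d)^2\big),\\
\Psi_\fa(\g)&=\Phi_\fa(\g)-\pi V^{-1}\sign(c(a+d)).
\end{align*}
The function $\Theta=\exp(Vf)$ is a power of Goldstein's eta function; its multiplier systems are studied in \cite{BvE}. It has no zeros on $\h$, and
\begin{equation}\label{nu}
\g^*(\Theta\,dz)=\nu(\g)\,\Theta\,dz,\qquad \nu(\g)=(-1)^{\sign(c)}e^{iV\Phi_\fa(\g)}=\pm e^{2\pi i\kappa\Psi_\fa(\g)}.
\end{equation}
The sign is $+$ unless $\g$ has trace zero. Since $\kappa\in\Q$ and $\G$ is finitely generated, $\Psi_\fa$ is rational if and only if the unitary character $\nu$ has finite order.

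\section{{\bf Proof of Theorem 1}}

By \eqref{KLF}, the function $\log(y|\Theta|)$ differs by a constant from $-V$ times the constant term of $E_\fa(z,s)$ at $s=1$. Applying \eqref{KLF} at $\fb$, we see that near this cusp
$$
|\Theta\,dz|\asymp|q|^{\kappa\delta_{\fa\fb}-1}|dq|.
$$
At an elliptic point of order $e$, with local coordinate $t$ on $X$, we have $|\Theta\,dz|\asymp|t|^{1/e-1}|dt|$.

Consider the meromorphic function $F=\Theta\,dz/\eta$ on $\h$. It satisfies $F(\g z)=\nu(\g)F(z)$, so $|F|$ and $dF/F$ descend to $X$. By the local estimates, $dF/F$ has simple poles and residue divisor $D_\fa$. Its periods are purely imaginary because $|F|$ is single-valued. Hence $dF/F=\omega_{D_\fa}$ and
$$
\exp\int_{z_0}^{\g z_0}\omega_{D_\fa}=\nu(\g)
$$
along any path avoiding the poles. With \eqref{nu}, this is the period formula.

If $\nu^n=1$, then $F^n$ is a meromorphic function on $X$ with divisor $nD_\fa$. Conversely, suppose that $nD_\fa=\operatorname{div}u$. Then $\log|F^n/u|$ extends to a harmonic function on $X$, so $F^n/u$ is constant and $\nu^n=1$. This proves the criterion. The statement about all symbols follows from $D_\fa-D_\fb=\kappa((\fa)-(\fb))$.

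Finally, let $\G$ have finite index in a Fuchsian group $\Lambda$, and let $\pi$ be the induced map of compact curves. The Riemann--Hurwitz formula gives $K_\G\sim\pi^*K_\Lambda$. If $\Lambda$ has genus $0$, then $K_\Lambda$ is equivalent to a multiple of a cusp. So $K_\G$ is equivalent to a divisor supported on cusps, and the last assertion follows. \qed

\medskip
Call a finite set of points on a curve a \emph{torsion set} if $(x)\sim(x')$ for any two of its points. The image of a torsion set under a finite map is again one.

\begin{prop}\label{prop:normal}
Let $\G<\Lambda$ be a normal subgroup of finite index. Then $\Psi^\G_\fa$ is rational if and only if $\Psi^\Lambda_\fa$ is rational and the cusps of $\G$ above $\fa$ form a torsion set.
\end{prop}

\begin{proof}
Write $\bar\fa=\pi(\fa)$ and $n=\deg\pi$, so that $\kappa_\G=n\kappa_\Lambda$. Suppose that $\kappa_\G(\fa)\sim\pi^*K_\Lambda$. Pushing forward gives $\kappa_\Lambda(\bar\fa)\sim K_\Lambda$, and applying deck transformations shows that the fibre is a torsion set. Conversely, these two conditions give $\pi^*K_\Lambda\sim\kappa_\Lambda\pi^*(\bar\fa)\sim\kappa_\G(\fa)$.
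\end{proof}

\section{{\bf Proof of Theorem 2}}

For $g=0$, every divisor of degree zero is principal. For $g=1$, it suffices to place the cusps and elliptic points at torsion points of the curve. We assume from now on that $g\geq2$.

We use two results about an abelian scheme $\mathcal A\to S$ of relative dimension $n$ over a smooth irreducible quasi-projective complex variety, and a section $s$ whose multiples are Zariski dense in $\mathcal A$. Let $T\subset S(\C)$ be the set where $s$ is torsion.
\begin{itemize}
\item[(A)] If $T$ is Zariski dense, then $\dim S\geq n$ \cite[Theorem 1.1]{GH}.
\item[(B)] Suppose that for every abelian subscheme $\mathcal B$, the image of $s(S)$ under the modular map from $\mathcal A/\mathcal B$ to the universal abelian variety has dimension at least the relative dimension of $\mathcal A/\mathcal B$. Then the Betti map of $s$ has generic rank $2n$ \cite[Theorem 1.1]{Gao}.
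\end{itemize}
The Betti map gives the $2n$ real coordinates of $s$ in a local basis of periods, and is real analytic. In case (B) it is therefore a submersion on a dense open set, and $T$ is dense in the classical topology.

Let $S$ be $\mathcal M_{g,h+r}$ with a level structure, so that Teichm\"uller space covers $S$. Let $\mathcal J\to S$ be the Jacobian. For a subspace $U\subset\Q^h$ of dimension $j$, choose a basis of sufficiently divisible integer vectors $u$. The divisors $\sum u_iD_{\fa_i}$ define a section $s_U$ of $\mathcal J^j$. By Theorem~\ref{thm:1}, $\mathcal R$ is the torsion locus for $U=\Q^h$, and $\mathcal D$ is the torsion locus for $U_0=\{\sum u_i=0\}$.

Let $d(U)$ be the dimension of the image of $s_U$ in $J(X)^j$ when $X$ is a fixed general curve and the marked points vary. The coefficient of $(\fa_l)$ in $\sum u_iD_{\fa_i}$ is $\kappa u_l-\sum u_i$. This linear map of $u$ is invertible, since $\kappa>h$. Varying $j$ suitable cusps therefore shows that
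\begin{equation}\label{dU}
d(U)\geq j.
\end{equation}
The difference map $X^2\to J(X)$ is generically finite, and the tangent directions at $r$ general points of $X$ span a space of dimension $\min(r,g)$ in the Lie algebra of $J(X)$. So for $h\geq2$,
$$
d(U_0)=h,\qquad d(\Q^h)=h+\min(r,g).
$$

The geometric generic fibre of $\mathcal J$ has endomorphism ring $\Z$. Hence the quotients of $\mathcal J^j$, with the images of $s_U$, correspond up to isogeny to the subspaces $U'\subset U$, with the sections $s_{U'}$. By \eqref{dU}, none of these sections is identically torsion for $U'\neq0$, so the multiples of $s_U$ are Zariski dense. By Torelli's theorem, the hypothesis of (B) becomes
\begin{equation}\label{count}
3g-3+d(U')\geq g\dim U'\qquad\text{for all }U'\subset U.
\end{equation}
By \eqref{dU}, this holds whenever $\dim U'\leq3$.

The condition $(h-4)(g-1)\leq1$ says that $h\leq4$ or $(g,h)=(2,5)$. For $\mathcal D$, the only inequality left to check is $3+d(U_0)\geq8$ when $(g,h)=(2,5)$, and it holds. For $\mathcal R$, two cases remain. If $h=4$ and $r\geq g-1$, then $d(\Q^4)\geq g+3$, as required. If $(g,h)=(2,5)$ and $r\geq2$, then $d(\Q^5)=7$, and so $d(U')\geq7-2=5$ for each hyperplane $U'$. Again \eqref{count} holds.

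Conversely, if $\mathcal D$ has Zariski dense image, then (A), applied after forgetting the elliptic points, gives $3g-3+h\geq(h-1)g$. If $\mathcal R$ has Zariski dense image, then so does $\mathcal D$, and (A) also gives $3g-3+h+r\geq hg$. These are the two stated inequalities. \qed

\section{{\bf Abelian integrals between cusps}}

Being a torsion set is an algebraic property, so we may test it after any field isomorphism $\C\cong\C_p$. Let $v$ be the valuation on $\C_p$ with $v(p)=1$.

We need two standard facts about a holomorphic differential $\omega$ on a smooth projective curve $Y$ over $\C_p$; see \cite[\S3]{KRZ}, where the reduction is arbitrary. The abelian integral $\int_P^Q\omega$ is the value at $(Q)-(P)$ of a homomorphism $J(Y)(\C_p)\to\C_p$, so it vanishes if $(P)\sim(Q)$. If $P$ and $Q$ lie in an open disc in $Y$, it is computed by a power series primitive of $\omega$ on that disc.

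\begin{prop}\label{prop:disc}
Let $Y\to Z$ be a cyclic cover of degree $n$ given by $y^n=f$, and let $a\in Z$ satisfy $f(a)=1$. Let $\eta$ be a meromorphic differential on $Z$ such that $y\eta$ is holomorphic on $Y$. On an open disc $\{v(z)>\rho\}$ in $Z$ centred at $a$, write
$$
dy/y=\varphi(z)\,dz,\qquad\eta=\psi(z)\,dz.
$$
Suppose that $f$, $\varphi$ and $\psi$ have no zeros or poles on this disc, and that $v(\varphi(0))+\rho<0$. Then the fibre above $a$ is not a torsion set.
\end{prop}

\begin{proof}
Rescale $z$ so that $\varphi(0)=1$. The disc now has radius $R>1$, and by shrinking it we may assume that $R|p|<1$. The functions $f,\varphi,\psi$ have constant absolute value on it. In particular $|n|=|f'(0)|\leq1/R$, so $p$ divides $n$. The operator $\partial=\varphi^{-1}d/dz$ has norm at most $1/R$ on bounded analytic functions.

Put $\varpi=|p|^{1/(p-1)}$, so that $|k!|\geq\varpi^{k-1}$ for $k\geq1$. In the formal coordinate $s=\int_0^z\varphi\,dz$, Taylor's formula gives
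$$
z=\sum_{k\geq1}(\partial^kz)(0)\frac{s^k}{k!},\qquad\frac\psi\varphi=\sum_{k\geq0}g_k\frac{s^k}{k!},\qquad f=\exp(ns),
$$
with $|(\partial^kz)(0)|\leq R^{1-k}$, $g_0\neq0$ and $|g_k|\leq R^{-k}|g_0|$. All three series converge for $|s|<R\varpi$, and there $|z|\leq|s|<R$.

Fix $1<R'<R$. Choose an open disc $D$ about $u=1$, of radius slightly larger than $\varpi$, on which $|\log u|\leq R'\varpi$. Since $\exp(n\log u)=u^n$ on $D$, the formulas $s=\log u$ and $y=u$ define an analytic map $D\to Y$. It is an open immersion, because $y$ is a left inverse. The disc $D$ contains $1$ and a primitive $p$-th root of unity $\zeta$, and both points lie above $a$. On $D$ we have $y\eta=(\psi/\varphi)\,du$, with primitive
$$
u\sum_{k\geq0}g_k\sum_{j=0}^k(-1)^{k-j}\frac{(\log u)^j}{j!}.
$$
This series converges uniformly, as its $k$-th term is bounded by $(R'/R)^k|g_0|$. Hence
$$
\int_{u=1}^{u=\zeta}y\eta=(\zeta-1)(g_0-g_1+g_2-\cdots)\neq0.\qedhere
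$$
\end{proof}

We apply this to the cyclic cover of the $w$-line generated by $y=\prod_i(w-w_i)^{-\alpha_i}$, where $\alpha_i\in\Q$, at a point $w=a$ different from the $w_i$. If $0\leq\alpha_i<1$ and $\sum\alpha_i>1$, then $y\,dw$ is holomorphic, because all its local exponents on the $w$-line exceed $-1$. With $z=a-w$, the function $\psi$ is constant and
\begin{equation}\label{phi}
\varphi(z)=\sum_{k\geq0}\varphi_kz^k,\qquad\varphi_k=\sum_i\frac{\alpha_i}{(a-w_i)^{k+1}}.
\end{equation}
So Proposition~\ref{prop:disc} applies as soon as
\begin{equation}\label{test}
\max_iv(a-w_i)\leq\rho<-v(\varphi_0)\qquad\text{and}\qquad v(\varphi_k)\geq v(\varphi_0)-k\rho\quad(k\geq1).
\end{equation}

\begin{lm}\label{lm:line}
Let the $\alpha_i$ be any rational numbers such that the cover has at least three branch points. Put $t_i=\alpha_i/(a-w_i)$ and $\rho=\max v(a-w_i)$. If $v(\sum t_i)=\min v(t_i)<-\rho$, then the fibre above $a$ is not a torsion set.
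\end{lm}

\begin{proof}
The cover and the hypothesis are unchanged if we shift the $\alpha_i$ by integers or negate them all. Normalize the exponents, including the one at $\infty$, to lie in $[0,1)$. Their sum is an integer. The two sums obtained from $(\alpha_i)$ and $(-\alpha_i)$ add up to the number of branch points, so one of them is at least $2$. For that choice $\sum\alpha_i>1$, and \eqref{test} follows from \eqref{phi}.
\end{proof}

For $\beta\in\Q$ and a primitive $M$-th root of unity $\xi$, let $Y(M,\beta)$ be the cover generated by
$$
y=w^{-\beta}\prod_{j=1}^{M-1}(w-\xi^j)^{-j/M}.
$$

\begin{lm}\label{lm:Heis}
For any choice of $\xi$, the fibre of $Y(M,\beta)$ above $w=1$ is not a torsion set in the following cases:
\begin{itemize}
\item[(a)] $M$ is a prime $\geq5$, or $M=3$ and $\beta\notin\Z$;
\item[(b)] $M=2$ and $4\beta\notin\Z$;
\item[(c)] $M=4$ and $4$ divides the denominator of $\beta$;
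\item[(d)] $M=8$ and $2\beta\in\Z$.
\end{itemize}
\end{lm}

\begin{proof}
We may assume that $0\leq\beta<1$. In each case there are at least three branch points.

(a) Take $p=M$, so that $\rho=1/(p-1)$ in Lemma~\ref{lm:line}. The unit $(1-\xi^j)/(1-\xi)$ reduces to $j$. So the $p-1$ terms $j/(p(1-\xi^j))$ all agree to first order with $1/(p(1-\xi))$, and their sum has valuation $-1-\rho$. This is not an integer, so there is no cancellation with the remaining term $\beta$.

(b) The two terms in Lemma~\ref{lm:line} are $\beta$ and $1/4$. If an odd prime $p$ divides the denominator of $\beta$, use this prime, with $\rho=0$. Otherwise use $p=2$, with $\rho=1$ and $v(\beta)\leq-3$.

(c) Take $p=2$. We compute $\varphi_0=\beta+(3-\xi)/4$. The second term has valuation $-3/2$, so $v(\varphi_0)=v(\beta)\leq-2$. For $k\geq1$,
$$
v(\varphi_k)\geq\min\big(v(\beta),\,-2-\tfrac{k+1}2,\,-2-k\big)\geq v(\beta)-k.
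$$
Thus \eqref{test} holds with $\rho=1$.

(d) Take $p=2$. Pairing the indices $j$ and $j+4$ gives
$$
\sum_{j=1}^7\frac j{1-\xi^j}=2+2(3-\xi^2)+4\sum_{j=1}^3\frac1{1+\xi^j}.
$$
Every term on the right except the first has valuation at least $3/2$. Hence $v(\varphi_0)=-2$. For $k\geq1$,
$$
v(\varphi_k)\geq\min\big(-3-\tfrac{k+1}4,\,-2-\tfrac{k+1}2,\,-2-k\big)\geq-2-\tfrac32k.
$$
Thus \eqref{test} holds with $\rho=3/2$.
\end{proof}

\section{{\bf Proof of Theorem 3}}

\subsection{Reductions}
The last assertion of the theorem follows from Theorem~\ref{thm:1}. Identify the curve of $\Lambda$ with the $\lambda$-line, with $\fa$ at $1$ and the other two special points at $0$ and $\infty$. Let $A,B,C$ be inertia generators at $1,0,\infty$, with $ABC=1$.

The kernel of $\Lambda/\G\to G$ is the largest normal subgroup contained in $\langle A\rangle$. Let $Y$ be the quotient of $X$ by this kernel. The map $X\to Y$ is totally ramified at each cusp above $\fa$. By Proposition~\ref{prop:normal}, $\Psi_\fa$ is therefore rational if and only if the fibre of $Y$ above $\lambda=1$ is a torsion set. In that case the same holds on every intermediate cover. In $G$,
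\begin{equation}\label{core}
\langle A\rangle\text{ contains no nontrivial normal subgroup.}
\end{equation}
If $G$ is abelian, then $A=1$. So $Y$ has genus $0$ and $\Psi_\fa$ is rational.

Assume now that $G$ is not abelian. Let $H$ be the normal closure of $A$, and let $b=[G:H]$. By \eqref{core}, $H$ is not cyclic. For $M\mid b$, the subgroup $G_M=\langle H,B^M\rangle$ corresponds to the cover $w^M=\lambda$. Its inertia generators are $B^M$ at $w=0$ and $B^jAB^{-j}$ at $w=\xi^j$, for a primitive $M$-th root of unity $\xi$. A character of $G_M$ that kills $A$ thus cuts out the intermediate cover generated by
\begin{equation}\label{Kummer}
y=w^{-\beta}\prod_{j=1}^{M-1}(w-\xi^j)^{-\alpha_j},
\end{equation}
where $e^{2\pi i\beta}$ and $e^{2\pi i\alpha_j}$ are its values on $B^M$ and $B^jAB^{-j}$.

If $H$ is nilpotent, then $H^{\rm ab}$ is not cyclic. So for some prime $\ell$,
\begin{equation}\label{module}
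H^{\rm ab}\otimes\F_\ell\cong\F_\ell[T]/(P),\qquad\deg P\geq2,
\end{equation}
where $T$ is conjugation by $B$ and $A$ corresponds to $1$. Each divisor $P_1$ of $P$ gives a quotient of $G$, with the same $b$, in which $H$ becomes $\F_\ell[T]/(P_1)$. If $M$ is the order of $T$ modulo $P_1$, then $M\mid b$ and $G_M$ is abelian in this quotient. Every linear form $\mu$ on $\F_\ell[T]/(P_1)$ with $\mu(1)=0$ then extends to a character of $G_M$. It gives a cover \eqref{Kummer} with $\alpha_j=\mu(T^j)/\ell$, and by changing the extension we can shift $\beta$ by any multiple of $M/b$.

\subsection{Nilpotent groups}
Suppose that $G$ is nilpotent and $\Psi_\fa$ is rational. Then $P$ is a power of $T-1$. Take $P_1=(T-1)^2$ and $\mu(T^j)=j$, so that $M=\ell$ and the cover is $Y(\ell,\beta)$. By Lemma~\ref{lm:Heis}(a) and (b),
$$
\text{either}\quad\ell=3,\ b=3,\ \beta\in\Z,\qquad\text{or}\quad\ell=2,\ b\mid8.
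$$
A Sylow subgroup for any other prime lies in $H$. It is thus normally generated by a power of $A$, hence generated by it, hence trivial by \eqref{core}. So $G$ is an $\ell$-group.

Let $c=[A,B]$ and $G'=[G,G]$. Since $B^b\in H=\langle A\rangle G'$, we have $c^b\in[G',G]$. All lower central quotients after the first therefore have exponent dividing $b$, and $|G'|$ is bounded in terms of the class. The centre of $G$ has index at most $|G'|^2$, and it meets $\langle A\rangle$ trivially by \eqref{core}. Hence $|G|\leq b|G'|^3$. This proves (1).

Suppose in addition that $G$ has class two, and let $m$ be the order of $c$. By \eqref{core}, $A$ has order $m$ and $H=\langle A\rangle\times\langle c\rangle$. Moreover $m\mid b$, the element $B^m$ is central, and $G_m$ is abelian. Each character $\chi$ of $G_m/\langle A\rangle$ that is faithful on $\langle c\rangle$ gives a cover $Y(m,\beta)$, for a suitable $\xi$, with $\chi(B^m)=e^{2\pi i\beta}$. These characters generate the character group of $G_m/\langle A\rangle$, as they form the complement of a proper subgroup.

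If $m=3$, they all kill $B^3$ by Lemma~\ref{lm:Heis}(a). So $B^3\in\langle A\rangle$, and $B^3=1$ by \eqref{core}. If $m=2$ or $4$, then Lemma~\ref{lm:Heis}(b) and (c) give $B^8=1$ in the same way. If $m=8$, the case $m=4$ applied to $G/\langle A^4,c^4\rangle$ gives $B^8\in\langle A^4,c^4\rangle$. Then $2\beta\in\Z$, contrary to Lemma~\ref{lm:Heis}(d). The identity
\begin{equation}\label{power}
(xy)^n=x^ny^n[y,x]^{n(n-1)/2}
\end{equation}
now shows that the exponent of $G$ divides $3$ or $8$. It is not $2$, since $G$ is not abelian.

Conversely, let $G$ have class two. If its exponent is $3$, then $Y$ has genus $1$. The linear parts of the elements of $G$ form a group of order $3$, generated by that of $A$. So the fibre is an orbit of a finite group of translations, and is a torsion set.

If the exponent divides $8$, then $c^4=1$ by \eqref{power}. Hence the free two-generator group of class two and exponent $8$ has order at most $8\cdot8\cdot4=256$. In $\PSL_2(\Z)$, the group $\G(2)$ is free on $\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\-2&1\end{smallmatrix}\right)$, whose commutator is $\left(\begin{smallmatrix}13&8\\8&5\end{smallmatrix}\right)$. In $\G(2)/\G(16)$ the generators have order $8$, and the commutator is central of order $4$. So this quotient has class two and exponent $8$. Its order is $256$, so it is the free such group. Thus $X(16)\to X(2)$ factors through $Y$, and the Manin--Drinfeld theorem applies. This proves (2).

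\begin{proof}[Proof of Corollary~\ref{cor}]
For $N\geq2$, the Heisenberg group has class two and satisfies \eqref{core}. Its exponent is $N$ for odd $N$ and $2N$ for even $N$. So $C(\G)$ is infinite for $N\geq5$. For $N\leq4$, the groups induced on the three fibres have class at most two and exponent dividing $3$ or $8$. All symbols are then rational, and $C(\G)$ is finite. For even $N$, the quotient by the central involution has exponent $N$. So does the group it induces on the cosets of $\langle A\rangle$, which is nonabelian for $N\geq4$. The same argument then leaves $N=2,4,8$.
\end{proof}

\subsection{Groups of order prime to $6$}
Let $G$ be as in (3). Suppose first that $H$ is nilpotent. In \eqref{module}, choose $P_1$ irreducible of degree at least $2$, or a product of two linear factors. We apply Lemma~\ref{lm:line} to \eqref{Kummer}, with $p=\ell\geq5$.

If $P_1=(T-\theta)^2$, take $\mu(T^j)=j\theta^j$. We have $v(1-\xi^j)>0$ exactly when $\theta^j=1$. As in Lemma~\ref{lm:Heis}(a), these $\ell-1$ terms and their sum have valuation $-1-1/(\ell-1)$. The other roots of unity give terms of valuation at least $-1$, and there is no cancellation with $\beta$. So Lemma~\ref{lm:line} applies.

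Otherwise $P_1$ is separable, $\ell\nmid M$ and $\rho=0$. The roots of $P_1$ are the reductions of $\xi^n$ for $n$ in a set $I\subset\{1,\dots,M\}$. The elements of $I$ are not all congruent modulo $\ell$. Indeed, if $P_1$ splits, then $M<\ell$. If $P_1$ is irreducible, then $I$ is a cycle $n_{i+1}=\ell n_i-Md_i$ with $0\leq d_i<\ell$. Were the $n_i$ all congruent, the $d_i$ would be equal; but an expanding affine map has no cycle of length greater than one.

Put $L(\mu)=\sum_{j=1}^{M-1}\mu(T^j)/(1-\xi^j)\in\overline\F_\ell$. Over $\overline\F_\ell$, the forms with $\mu(1)=0$ are spanned by the differences of evaluations at two roots of $P_1$. By telescoping,
$$
\sum_{j=1}^{M-1}\frac{\xi^{jn}-\xi^{jn'}}{1-\xi^j}=n-n'\qquad(1\leq n,n'\leq M).
$$
So $L$ does not vanish identically on $\{\mu:\mu(1)=0\}$. Neither do $\mu(T)$, $\mu(T^2)$ and $\mu(T^3)$, since $T$ has order at least $5$ modulo scalars. Four proper subspaces cannot cover a vector space over $\F_\ell$. We can thus choose $\mu$ with $L(\mu)\neq0$ and with at least three branch points.

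If $P_1(1)\neq0$, then $\langle B^M\rangle$ meets $H$ trivially in our quotient, and we take $\beta=0$. If $P_1(1)=0$, then $I=\{n,M\}$, and $L(\mu)$ is a fixed nonzero multiple of $n-M$. Composing $\C\cong\C_\ell$ with complex conjugation replaces $n$ by $M-n$. This changes $L(\mu)$, because $M$ is odd and less than $\ell$. For one of the two isomorphisms there is then no cancellation with $\beta$. In both cases Lemma~\ref{lm:line} applies.

Suppose next that $H$ is not nilpotent, so that $A$ lies outside the Fitting subgroup of $G$. Modulo the Frattini subgroup, the Fitting subgroup of a finite solvable group is its own centralizer and is a product of complemented abelian minimal normal subgroups \cite[III.4]{Hup}. Let $W$ be one of these on which $A$ acts nontrivially. As $G'$ is nilpotent, it acts trivially on $W$. So $G$ acts on $W$ through an irreducible abelian group, and has a quotient of the type treated in the following lemma. This lemma completes the proof of (3).

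\begin{lm}
Let $G=\F_q\rtimes\mu_m$ have order prime to $6$, where $\F_q=\F_\ell(\mu_m)$. If $A$ is not a translation, then the fibre of the associated cover $Y$ above $\lambda=1$ is not a torsion set.
\end{lm}

\begin{proof}
Let $Z=Y/\F_q$, and let $a\in Z$ lie above $\lambda=1$. We work with $p=\ell$.

Suppose that $B$ or $C$ is a translation. Then $Z$ is a line, with $a=0$, and $Y\to Z$ is branched at the $m$-th roots of unity $\xi^j$. Its cyclic subcovers have exponents $\operatorname{Tr}(t\theta^j)/\ell$, where $t\in\F_q$ and $\theta$ is the linear part of $A$. Choose $t$ so that three of these are nonzero, and choose $\C\cong\C_\ell$ so that $\xi$ reduces to $\theta$. Then $\sum_j\operatorname{Tr}(t\theta^j)\xi^{-j}$ reduces to $mt\neq0$, and Lemma~\ref{lm:line} applies.

Otherwise $Y\to Z$ is \'etale. The orders $m_A,m_B,m_C$ of $A,B,C$ are at least $5$, so $Z$ has genus at least $2$. Since $\ell\nmid m$, it has a smooth model $\cZ$ over the valuation ring $\cO$ of $\C_\ell$. A coordinate on the residue disc of $a$ is $z=(1-\lambda)^{1/m_A}$. Embed $Z$ in $J=J(Z)$ by means of $a$, and let $J^+$ be the kernel of reduction.

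\emph{Step 1: an eigenform that is a unit at $a$.} Each faithful character of $\mu_m$ occurs once in $H^1(Z,\C)$. It has a meromorphic eigenform $(1-\lambda)^{-\alpha}\lambda^{-\alpha'}d\lambda$, where $\alpha,\alpha'\in(0,1)$ have denominators $m_A,m_B$ and $\alpha+\alpha'\neq1$. This form is holomorphic if $\alpha+\alpha'>1$. Changing the character multiplies $(\alpha,\alpha')$ by a unit modulo $m$, so we may arrange that $\alpha=1-1/m_A$.

If $m_B\mid m_A$, then $\alpha'\geq1/m_A$. If not, some prime $p'\geq5$ divides $m_B$ to a higher power than $m_A$. The units of the form $1+im/p'$ fix $\alpha$, and move $\alpha'$ to at least $p'-1$ values in one class modulo $1/p'$. One of these exceeds $1/5\geq1/m_A$. In both cases we obtain a holomorphic eigenform $\omega_1$ on $\cZ$ for which $\omega_1/dz$ is a unit in $\cO[[z]]$.

\emph{Step 2: a cover with a large logarithmic derivative.} This step is a simple case of the near surjectivity of the Hodge--Tate map; compare \cite{Far}. Each subcover of $Y\to Z$ of degree $\ell$ comes from a line bundle $\cL$ of order $\ell$ on $\cZ$. It is given by $y^\ell=f$, where $f$ is the $\ell$-th power of a local generator of $\cL$. We normalize $f=1+f_1z+\cdots\in\cO[[z]]$; then $f_1$ is well defined modulo $\ell$. We claim that $v(f_1)\leq1/(\ell-1)$ for some subcover.

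If not, there is a $\tau<1$ such that $v(f-1)>\ell/(\ell-1)$ on $D=\{v(z)>\tau\}$ for every subcover. The binomial series then shows that $Y\to Z$ splits over $D$. Let $e\in\Z_\ell[\mu_m]$ be the primitive idempotent belonging to the module $\F_q$, and choose $\pi\in\Z[\mu_m]$ congruent to $\ell e+(1-e)$ modulo $\ell^2$. By multiplicity one, the $\ell$-part of $H_1(Z,\Z)/\pi$ is $\F_q$. So the isogeny $\pi:J\to J$ pulls back to the fibre product of $Y$ with an \'etale abelian cover of $Z$ of degree prime to $\ell$. The latter also splits over $D$.

Hence the inclusion of $D$ in $J$ equals $\pi\circ\sigma$ for an analytic map $\sigma:D\to J$ with $\sigma(0)=0$. Its reduction takes finitely many values and $D$ is connected, so $\sigma(D)\subset J^+$. The formal coordinates of $\sigma$ are thus bounded by $1$, and $(\sigma^*\omega_1/dz)(0)$ has valuation at least $-\tau>-1$. On the other hand, we may choose $\C\cong\C_\ell$ from the outset so that the character of $\omega_1$ belongs to $e$. Then $\pi$ multiplies $\omega_1$ by $\ell$ times a unit, and this valuation is $-1$. The claim follows.

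\emph{Step 3: a differential without nearby zeros.} Fix $\cL$ with $v(f_1)\leq1/(\ell-1)\leq1/4$. For the generator $y^k$, $1\leq k<\ell$, the function $\varphi=kf'/(\ell f)$ has no zeros on $v(z)>1/4$, and $v(\varphi(0))\leq-3/4$. A global section of $\Omega_{\cZ}\otimes\cL^k$ gives a holomorphic form $y^k\psi\,dz$ with $\psi\in\cO[[z]]$, and $\psi$ has no zeros on $v(z)>v(\psi(0))$. By Proposition~\ref{prop:disc}, we are done if $v(\psi(0))<3/4$ for some $k$ and some section.

Suppose that this never happens, and put $R=\cO/\ell^{3/4}\cO$. In the exact sequence
$$
H^0(\Omega_{\cZ}\otimes\cL^k)\longrightarrow\cO\longrightarrow H^1(\Omega_{\cZ}\otimes\cL^k(-a)),
$$
the first map has image in $\ell^{3/4}\cO$. The last module is cyclic, because a line bundle of degree one on the special fibre has at most one independent section. So this module surjects onto $R$. By duality, $\cL^{-k}(a)$ has a section over $R$ that is nonzero on the special fibre. Hence there are points $x_k\in\cZ(R)$ with
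$$
\cL^k\cong\cO_{\cZ}(a-x_k)\quad\text{over }R\qquad(1\leq k<\ell).
$$

On the special fibre, $x_1+x_{\ell-1}$ is linearly equivalent to $2a$, and $2x_1$ to $a+x_2$. If $x_1\neq a$ there, both equivalences lie in the unique hyperelliptic pencil. The reduction of $\cL$ then has order $2$, which is impossible. So $\cL\in J^+$. Let $t\neq0$ generate the ideal of its formal coordinates. Since $\cL$ is trivial modulo $t$, it has local generators that agree modulo $t$. Their $\ell$-th powers glue to a global function modulo $(\ell,t^\ell)$, which must be constant. Thus $f_1\in(\ell,t^\ell)$, and $0<\ell v(t)\leq1/4$. In particular $v(z(x_1))=v(t)$.

Since $2$ or $3$ is a Weierstrass gap, there is a differential $\omega_2$ on $\cZ$ whose reduction vanishes to order $1$ or $2$ at $a$. Let $u$ and $u'$ be the primitives of $\omega_1$ and $\omega_2$ that vanish at $a$, truncated to degree less than $\ell$. They have integral coefficients, $u$ is a coordinate, and $u'\equiv\sum_{j=1}^{\ell-1}b_ju^j$ modulo $u^\ell$, with $b_2$ or $b_3$ a unit. A formal logarithm truncated in this way is additive modulo $t^\ell$ on the points of $J^+$ that vanish modulo $t$. So $u(x_k)\equiv ku(x_1)$ and $u'(x_k)\equiv ku'(x_1)$, whence
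$$
\sum_{j=1}^{\ell-1}k^j\,b_ju(x_1)^j\equiv k\,u'(x_1)\pmod{t^\ell}\qquad(1\leq k<\ell).
$$
The matrix $(k^j)$ is invertible over $\Z_\ell$. Hence $b_ju(x_1)^j\in t^\ell\cO$ for $j=2,3$. This contradicts $v(u(x_1))=v(t)$ and $\ell\geq5$.
\end{proof}

Two questions remain open. We have not classified the $2$-groups and $3$-groups of class at least three that give rational symbols. There are infinitely many, as the subgroups $\G(2^k)<\G(2)$ and $\G(3^k)<\G_0(3)$ show. Nor do we know whether Theorem~\ref{thm:3}(3) holds for every nonabelian group of order prime to $6$. The condition on the order is needed: there are dihedral covers of genus $0$, and covers of genus $1$ with group $\Z/7\Z\rtimes\Z/3\Z$.

\end{document}
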